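# The Hoshino–Shiraishi recursion from one interpolation identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino and Shiraishi proved that the matrix expressing one-column Koornwinder polynomials in monomials is independent of the rank and satisfies an explicit four-term recursion. We give a short proof, for all six parameters, starting from the definition of Koornwinder's operator. It rests on a single Lagrange interpolation identity, applied to generic nodes and to nodes in geometric progression. No theorem about Koornwinder polynomials, Askey–Wilson polynomials or basic hypergeometric series is assumed.

## 1. The theorem

Let $a,b,c,d,q,t$ be indeterminates, and let $\mathbb F$ be an algebraic closure of $\mathbb C(a,b,c,d,q,t)$. Numerical parameters are treated in Remark 1. Put

$$[u]=u+u^{-1},\qquad Q(u)=(1-au)(1-bu)(1-cu)(1-du),\qquad \alpha=(abcd/q)^{1/2}.$$

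Let $T_i$ be the shift $x_i\mapsto qx_i$. Koornwinder's operator [Ko] in the variables $x_1,\dots,x_n$ is

$$\mathcal D=\sum_{i=1}^n\sum_{\epsilon=\pm1}\left(\frac{Q(u)}{\alpha t^{n-1}(1-u^2)(1-qu^2)}\prod_{j\ne i}\frac{(1-tux_j)(1-tu/x_j)}{(1-ux_j)(1-u/x_j)}\right)_{u=x_i^\epsilon}(T_i^{\epsilon}-1).$$

The orbit sum $m_{(1^r)}$ of $x_1\cdots x_r$ under permutations and inversions is the $r$-th elementary symmetric polynomial in $[x_1],\dots,[x_n]$. The partitions below $(1^r)$ in dominance order are the shorter columns. So, for $0\le r\le n$, the Koornwinder polynomial $P^{(n)}_{(1^r)}$ is by definition the eigenfunction of $\mathcal D$ of the form

$$m_{(1^r)}+\text{a linear combination of the } m_{(1^k)} \text{ with } k<r.$$

Its existence and uniqueness will come out of the proof. Define

$$f(s)=\frac{(1-abcds/t)(1-ts)(1-abs)(1-acs)(1-ads)(1-bcs)(1-bds)(1-cds)}{(1-abcds^2/t)(1-abcds^2)^2(1-abcdts^2)},$$

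$$g_1(s)=\frac{a+b+c+d-(abc+abd+acd+bcd)s/t}{1-abcds^2/t^2}\cdot\frac{1-s}{1-t},\qquad g(s)=g_1(s)-g_1(ts).$$

**Theorem** (Hoshino–Shiraishi [HS2, Theorem 1.2]). *There is a unique upper triangular matrix $\mathcal C=(\mathcal C_{i,j})_{i,j\ge0}$ with $\mathcal C_{i,i}=1$ and*

$$\mathcal C_{i,j}=\mathcal C_{i-1,j-1}+g(t^i)\,\mathcal C_{i,j-1}+f(t^i)\,\mathcal C_{i+1,j-1}\qquad(i\ge0,\ j\ge1),\tag{1}$$

*where $\mathcal C_{-1,j}=0$. For every $n\ge1$ and $0\le i\le n$,*

$$P^{(n)}_{(1^{n-i})}=\sum_{j=i}^n\mathcal C_{i,j}\,m_{(1^{n-j})}.\tag{2}$$

In [HS2], equation (2) is written $\mathbf P^{(n)}=\mathcal C\,\mathbf m^{(n)}$, with both vectors padded by zeros.

## 2. Previous proofs and what is new

The proof in [HS2] starts from a fourfold summation formula of [HS1]. That formula rests on Mimachi's kernel identity [Mi] and on a fourfold series for Askey–Wilson eigenfunctions [HNS]. The proof continues with Watson's transformation, four- and five-term relations for ${}_4\phi_3$ series, and a binomial resummation. The authors call it "technically too much involved" and hope for a better understanding.

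The shortest route I know from published results combines Mimachi's dual Cauchy identity [Mi, Theorem 2.1] with the three-term recurrence of Askey and Wilson [AW]. It is the one-column case of the method used for branching rules by Rains [Ra, §5] and by van Diejen and Emsiz [vDE]. On that route the two quoted theorems contain all the work, and they are proved separately. The first needs the multivariable kernel identity, for which see [Mi] or the partial fraction proof through Ruijsenaars operators in [KNS, §§2–3]. The second is taken from the theory of Askey–Wilson polynomials.

We keep the outline of that route. **What is new is that both inputs, to the extent needed, are derived from one elementary identity, Lemma 1.**

- With generic nodes, the identity is the required kernel identity. The reason is that $\mathcal D$ acts on one-column polynomials as a vector field: the denominators $1-qu^2$ cancel, and $q$ survives only in an overall constant.
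- With nodes in geometric progression, all terms of the interpolation sum but one vanish. The remaining term has a visible symmetry, which yields the recurrence.

The proof uses no residue computation, orthogonality measure, hypergeometric summation or transformation, and it does not assume Koornwinder's triangularity theorem. Its longest computations are a telescoping product and the one-line identity (13).

Several ingredients are classical. Evaluating the Askey–Wilson operator at the zeros of a polynomial is the Stieltjes–Calogero method, used in [vD2, BC] to study those zeros. For the two-term action on a Newton basis, see [VZ]. Passing from a difference equation to a recurrence by duality is a standard device [Le, vD1]. The recursion for the expansion coefficients of powers in orthogonal polynomials goes back to Stieltjes; see [Vi]. Everything we use is proved below.

## 3. The interpolation identity

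We use repeatedly the identities

$$[u]-[v]=\frac{(1-uv)(1-u/v)}{u},\qquad [hu]-[u]=\frac{(1-h)(1-hu^2)}{hu}.\tag{3}$$

Fix $\tilde a$ with $\tilde a^2=abcd/t$, and put

$$A(u)=\frac{Q(u)}{\tilde a(1-u^2)(1-tu^2)},\qquad w(u)=A(u)\big([tu]-[u]\big)=\frac{(1-t)\,Q(u)}{t\tilde a\,u(1-u^2)}.$$

Put also $\lambda_n=[\tilde at^n]-[\tilde a]$ for $n\ge 0$. These elements are distinct. The Askey–Wilson operator $L$ in base $t$ acts on polynomials $p(z)$ by

$$(Lp)([y])=\sum_{u=y^{\pm1}}A(u)\big(p([tu])-p([u])\big)=\sum_{u=y^{\pm1}}w(u)\,\frac{p([tu])-p([u])}{[tu]-[u]}.\tag{4}$$

**Lemma 1.** *Let $x_1,\dots,x_n\notin\{0,1,-1\}$ lie in an extension field of $\mathbb F$, and suppose that the $z_i=[x_i]$ are distinct. Then $K(z)=\prod_{i=1}^n(z-z_i)$ satisfies*

$$LK=\lambda_nK+\sum_{i=1}^n v_i\,\frac{K}{z-z_i},\qquad v_i=\sum_{u=x_i^{\pm1}}w(u)\prod_{j\ne i}\frac{[tu]-z_j}{z_i-z_j}.\tag{5}$$

*Proof.* The divided difference in (4) is a Laurent polynomial in $u$. So the last sum in (4) has the form $(G(y)-G(1/y))/(y-1/y)$ with $G$ a Laurent polynomial, and is therefore a polynomial in $z=[y]$.

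As $y\to0$, we have $A(y)\to1/\tilde a$ and $A(1/y)\to\tilde a$. Hence

$$y^n(LK)([y])\to\tilde a^{-1}(t^{-n}-1)+\tilde a(t^n-1)=\lambda_n.$$

Thus $LK-\lambda_nK$ has degree less than $n$. By (4), its value at $z_i$ is $\sum_{u=x_i^{\pm1}}w(u)\prod_{j\ne i}([tu]-z_j)$. Equation (5) is now Lagrange's interpolation formula. ∎

## 4. Generic nodes

Let the $x_i$ be the variables of $\mathcal D$. Then $\mathcal D$ acts on $K$ through the $x_i$, and $L$ acts through $z$.

**Lemma 2.** *We have $\mathcal DK=\kappa\,(\lambda_n-L)K$, where $\kappa=\dfrac{(1-q)\,t\tilde a}{(1-t)\,q\alpha}$.*

*Proof.* Let $u=x_i^\epsilon$. The shift $T_i^\epsilon$ replaces $z_i=[u]$ by $[qu]$. So (3) gives

$$(T_i^\epsilon-1)K=-\frac{(1-q)(1-qu^2)}{qu}\cdot\frac{K}{z-z_i},\qquad \frac{(1-tux_j)(1-tu/x_j)}{(1-ux_j)(1-u/x_j)}=t\,\frac{[tu]-z_j}{z_i-z_j}.$$

Substituting into the definition of $\mathcal D$ gives $\mathcal DK=-\kappa\sum_i v_iK/(z-z_i)$. Now apply (5). ∎

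## 5. Nodes in geometric progression

**Lemma 3.** *There are monic polynomials $p_n\in\mathbb F[z]$ of degree $n$ such that $Lp_n=\lambda_np_n$ and*

$$zp_n=p_{n+1}-g(t^n)\,p_n+f(t^{n-1})\,p_{n-1}\qquad(n\ge0,\ p_{-1}=0).\tag{6}$$

*Proof.* Put $\phi_k(z)=\prod_{j=0}^{k-1}(z-[at^j])$ and $\Pi(s)=(1-abs)(1-acs)(1-ads)$.

**Step 1: eigenfunctions.** For $k\ge1$, apply Lemma 1 to $K=\phi_k$, with $x_i=at^{i-1}$. Consider the two terms of $v_i$.

- The term $u=x_i$ vanishes for $i<k$, because $[tu]=z_{i+1}$.
- The term $u=1/x_i$ vanishes for $i>1$, because $[tu]=z_{i-1}$. It also vanishes for $i=1$, because $Q(1/a)=0$.

Only the term $u=x_k=at^{k-1}$ remains. By (3), its product telescopes:

$$\prod_{j=0}^{k-2}\frac{[at^k]-[at^j]}{[at^{k-1}]-[at^j]}=\prod_{j=0}^{k-2}\frac{(1-a^2t^{k+j})(1-t^{k-j})}{t\,(1-a^2t^{k+j-1})(1-t^{k-j-1})}=\frac{(1-u^2)(1-t^k)}{t^{k-1}(1-au)(1-t)}.$$

Multiplying by $w(u)$, we obtain

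$$L\phi_k=\lambda_k\phi_k+\nu_k\phi_{k-1},\qquad \nu_k=\frac{(1-t^k)\,\Pi(t^{k-1})}{a\tilde a\,t^{2k-1}}.\tag{7}$$

Also $L\phi_0=0=\lambda_0\phi_0$. Define

$$R_n=\sum_{k=0}^n\gamma_{n,k}\,\phi_k,\qquad \gamma_{n,k}=\prod_{j=0}^{k-1}\frac{\lambda_n-\lambda_j}{\nu_{j+1}}.\tag{8}$$

This polynomial has degree $n$. Since $\nu_{k+1}\gamma_{n,k+1}=(\lambda_n-\lambda_k)\gamma_{n,k}$, equation (7) gives $LR_n=\lambda_nR_n$.

**Step 2: symmetry.** Put $(\tilde b,\tilde c,\tilde d)=(ab,ac,ad)/\tilde a$, so that $\tilde a\tilde b\tilde c\tilde d/t=a^2$. The elements $\tilde a,\tilde b,\tilde c,\tilde d,t$ are again algebraically independent, because $a,b,c,d$ are algebraic over them. So Step 1 applies to these parameters, with the roles of $a$ and $\tilde a$ exchanged. Mark the resulting objects with a tilde. In particular,

$$\tilde A(u)=\frac{(1-\tilde au)(1-\tilde bu)(1-\tilde cu)(1-\tilde du)}{a(1-u^2)(1-tu^2)},\qquad \tilde L\tilde R_m=\big([at^m]-[a]\big)\tilde R_m.\tag{9}$$

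The exchange fixes $\Pi$ and $a\tilde a$, so it fixes every $\nu_k$. Hence (8) gives, for all $m,n\ge0$,

$$R_n([at^m])=\sum_{k=0}^{\min(m,n)}\ \prod_{j=0}^{k-1}\frac{\big([\tilde at^n]-[\tilde at^j]\big)\big([at^m]-[at^j]\big)}{\nu_{j+1}}=\tilde R_m([\tilde at^n]).\tag{10}$$

Evaluate the eigenvalue equation in (9) at $y=\tilde at^n$, using the first form of (4), and substitute (10). This shows that

$$A_n(R_{n+1}-R_n)+B_n(R_{n-1}-R_n)=(z-[a])R_n\tag{11}$$

holds at $z=[at^m]$, where $A_n=\tilde A(\tilde at^n)$ and $B_n=\tilde A(1/(\tilde at^n))$. For $n=0$ the second term is absent, since $B_0=0$. The points $[at^m]$ are infinitely many, so (11) is a polynomial identity.

Comparing leading coefficients in (11) shows that $p_n=A_0\cdots A_{n-1}R_n$ is monic. For some scalars $\beta_n$, equation (11) becomes

$$zp_n=p_{n+1}+\beta_np_n+A_{n-1}B_n\,p_{n-1}.\tag{12}$$

**Step 3: the coefficients.** With $s=t^n$, substitution in (9) gives

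$$A_n=\frac{(1-abcds/t)\,\Pi(s)}{a(1-abcds^2/t)(1-abcds^2)},\qquad B_{n+1}=\frac{a(1-ts)(1-bcs)(1-bds)(1-cds)}{(1-abcds^2)(1-abcdts^2)}.$$

Thus $A_nB_{n+1}=f(t^n)$.

Write $p_n=z^n-\sigma_nz^{n-1}+\cdots$, with $\sigma_0=0=g_1(1)$. The coefficient of $z^n$ in (12) gives $\beta_n=\sigma_{n+1}-\sigma_n$. It remains to show that $\sigma_n=g_1(t^n)$ for $n\ge1$.

Now put $s=t^{n-1}$. By (8) and (3),

$$p_n=\phi_n+\frac{\nu_n}{\lambda_n-\lambda_{n-1}}\,\phi_{n-1}+\cdots,\qquad \lambda_n-\lambda_{n-1}=\frac{(1-t)(1-abcds^2)}{\tilde ats}.$$

Therefore

$$\sigma_n=\sum_{j=0}^{n-1}[at^j]-\frac{\nu_n}{\lambda_n-\lambda_{n-1}}=\frac{1-t^n}{1-t}\left(\frac{1+a^2s}{as}-\frac{\Pi(s)}{as\,(1-abcds^2)}\right).$$

This equals $g_1(t^n)$, because

$$(1+a^2s)(1-abcds^2)-\Pi(s)=as\big(a+b+c+d-(abc+abd+acd+bcd)s\big).\tag{13}$$

Hence $\beta_n=-g(t^n)$, and (12) is (6). ∎

## 6. Proof of the theorem

Put $\pi_i=(-1)^ip_i$. Then (6) reads

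$$-z\,\pi_i=\pi_{i+1}+g(t^i)\,\pi_i+f(t^{i-1})\,\pi_{i-1}.\tag{14}$$

Define $\mathcal C$, without reference to any rank $n$, by

$$(-z)^j=\sum_{i\ge0}\mathcal C_{i,j}\,\pi_i(z).\tag{15}$$

This matrix is upper triangular with unit diagonal. Multiplying the expansion of $(-z)^{j-1}$ by $-z$ and using (14) gives (1). It is the only such matrix: triangularity and $\mathcal C_{0,0}=1$ determine column $0$, and (1) determines each later column from the one before.

Now fix $n$, and take $K$ as in Lemma 2. By (15),

$$(-1)^nK=\sum_{j=0}^n m_{(1^{n-j})}(-z)^j=\sum_{i=0}^nF_i\,\pi_i(z),\qquad F_i:=\sum_{j=i}^n\mathcal C_{i,j}\,m_{(1^{n-j})}.\tag{16}$$

Insert this into Lemma 2 and compare coefficients of $\pi_i$. Since $L\pi_i=\lambda_i\pi_i$, we get

$$\mathcal DF_i=\kappa(\lambda_n-\lambda_i)F_i.$$

So $F_0,\dots,F_n$ are eigenfunctions with distinct eigenvalues, and they form a basis of the span of the $m_{(1^r)}$. Every eigenfunction in this span is therefore a multiple of one of them. As $F_i$ has leading term $m_{(1^{n-i})}$, it is the unique polynomial satisfying the definition of $P^{(n)}_{(1^{n-i})}$. This proves (2). ∎

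The branching rule of [HS2] follows at once.

**Corollary** ([HS2, Theorem 1.4]). *Set $P^{(n)}_{(1^r)}=0$ unless $0\le r\le n$, and $P^{(0)}_\varnothing=1$. For $n\ge1$ and $0\le r\le n$,*

$$P^{(n)}_{(1^r)}=P^{(n-1)}_{(1^r)}+\big(x_n+x_n^{-1}+g(t^{n-r})\big)P^{(n-1)}_{(1^{r-1})}+f(t^{n-r})\,P^{(n-1)}_{(1^{r-2})}.$$

*Proof.* The left side of (16) in rank $n$ is $[x_n]-z$ times the left side in rank $n-1$. Apply (14) and compare coefficients of $\pi_{n-r}$. ∎

**Remark 1 (numerical parameters).** After multiplication by $\alpha$, the eigenvalue equation for $F_i$ is an identity of rational functions in $a,b,c,d,q,t$ and the $x_j$. It therefore holds at all complex parameter values at which $\mathcal D$ and the relevant entries of $\mathcal C$ are defined. By (3), the eigenvalue is the usual one:

$$\kappa(\lambda_n-\lambda_i)=\sum_{j=i}^{n-1}\big([\alpha qt^j]-[\alpha t^j]\big).$$

So (2) holds at every such value at which the defining conditions determine the Koornwinder polynomial.

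**Remark 2 (meaning of the theorem).** The $p_n$ are the monic Askey–Wilson polynomials in base $t$, in the variable $z=y+1/y$. By (15), the numbers $(-1)^{j-i}\mathcal C_{i,j}$ are their mixed moments. This explains why $\mathcal C$ depends on neither $n$ nor $q$. Moreover, (1) says that multiplication by $-z$ agrees, on every power $(-z)^j$, with the linear map defined by the right side of (14). So (1) is equivalent to the recurrence (6).
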